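\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\St}{\mathcal{P}^1}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\tors}{\operatorname{Tors}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Classifying spaces of gauge groups]{Homotopy types of classifying spaces of gauge groups over closed manifolds}
\author{Claude}
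\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply-connected, compact Lie group of rank at least 2. We show that over any closed oriented 4-manifold the homotopy type of the classifying space of the gauge group determines the characteristic number of a principal $G$-bundle up to sign. Among smooth 4-manifolds whose fundamental group is trivial or cyclic of odd prime power order, it is a complete invariant of the manifold and the bundle up to homeomorphism. We also treat higher dimensions. In particular, for every $G$ and every $\alpha\in\pi_d(BG)$ of infinite order, the components of $\map(S^d,BG)$ containing $k\alpha$ and $l\alpha$ are homotopy equivalent if and only if $k=\pm l$.
\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a principal $G$-bundle $P\to M$ that cover the identity form its gauge group $\G(P)$. By work of Gottlieb and of Atiyah and Bott \cite{gottlieb, AB}, $B\G(P)$ has the homotopy type of the component of $\map(M,BG)$ determined by $P$. Sorting the spaces $B\G(P)$ into homotopy types, or equivalently the groups $\G(P)$ into $A_\infty$-types, is therefore a case of the classical problem of classifying the components of a function space \cite[Problem 2.1]{smith}.

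Throughout, $G$ is a simple, simply-connected, compact Lie group with Coxeter number $h$, and manifolds are smooth, closed, connected and oriented. Let $M$ have dimension $2m\geq4$ and fix an element $\alpha\in\pi_{2m}(BG)$ of infinite order. Its existence forces $m\leq h$. Let $P_k$ be the bundle classified by
\[
M\overset{q}{\longrightarrow}S^{2m}\overset{k\alpha}{\longrightarrow}BG,
\]
where $q$ is the pinch map onto the top cell, and write $\G_k(M)$ for its gauge group. In dimension~4 we take $\alpha$ to be a generator, and then every principal $G$-bundle is isomorphic to exactly one $P_k$. The following results are known.
\begin{itemize}
\setlength\itemsep{0.5em}
\item The groups $\G_k(M)$ have finitely many homotopy types \cite{CS}, and finitely many $A_n$-types for each finite $n$ \cite{tsutayaA}.
\item When $G=SU(2)$, the spaces $B\G_k(S^4)$ have infinitely many homotopy types \cite{masbaum}. In fact $B\G_k(S^4)\simeq B\G_l(S^4)$ if and only if $k=\pm l$ \cite{tsukuda, tsutayaB}.
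\item When $G=SU(2)$ and $M$ is a simply-connected 4-manifold, $B\G_k(M)\simeq B\G_l(M)$ if and only if $k=l$, or $k=-l$ and $M$ has an orientation-reversing homotopy equivalence \cite{KT, tsukuda}.
\item For general $G$, the spaces $B\G(P)$ over a fixed sphere have infinitely many homotopy types whenever there are infinitely many bundles \cite{KiTs}.
\end{itemize}
For groups of higher rank we know of no classification of the spaces $B\G_k(M)$, even when $M=S^4$. Our main result supplies the missing invariant.

\begin{thm}\label{thm_main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $m<h$;
\item[(b)] $H^{2j}(M;\Q)\neq0$ for some $j$ with $0<j<m$;
\item[(c)] $M=S^{2m}$.
\end{enumerate}
If $B\G_k(M)\simeq B\G_l(M)$, then $k=\pm l$.
\end{thm}

A reflection of the sphere exchanges the components of $k\alpha$ and $-k\alpha$, so we obtain a classification over spheres.

\begin{cor}\label{cor_sphere}
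For every $G$ and every $\alpha\in\pi_{2m}(BG)$ of infinite order, there is a homotopy equivalence $B\G_k(S^{2m})\simeq B\G_l(S^{2m})$ if and only if $k=\pm l$.
\end{cor}

In dimension 4, condition (a) holds for every $G$ other than $SU(2)$. Here we can also control the sign, with no hypothesis on the fundamental group.

\begin{thm}\label{thm_four}
Let $M$ be a 4-manifold and let $G\neq SU(2)$. If $B\G_k(M)\simeq B\G_l(M)$, then either $k=l$, or $k=-l$ and $M$ has signature zero.
\end{thm}

For small fundamental groups the converse holds, and the classifying space even determines the manifold.

\begin{thm}\label{thm_homeo}
Let $G\neq SU(2)$, and let $M$ and $N$ be 4-manifolds whose fundamental groups are trivial or cyclic of odd prime power order. Then $B\G_k(M)\simeq B\G_l(N)$ if and only if there is a homeomorphism $g:M\to N$ with $g^*P_l\cong P_k$.
\end{thm}

Together with \cite{KT, tsukuda, tsutayaB}, this classifies the components of $\map(M,BG)$ for every simply-connected 4-manifold $M$ and every $G$. The situation is quite different after looping. For example, a K3 surface and $\#_{11}(S^2\times S^2)$ have homotopy equivalent gauge groups $\G_k$ for each $k$ by \cite{theriault}, whereas Theorem~\ref{thm_homeo} separates the classifying spaces.

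One preliminary lemma adapts a result of So \cite{so}, extending work of Theriault \cite{theriault}: a subcomplex of $M$ that splits off after suspension contributes to $\G_k(M)$ a factor that does not depend on $k$. At large primes this applies to the whole $(2m-1)$-skeleton of any manifold. It shows that the first $p$-torsion in $\pi_*(B\G_k(M))$ is at most one copy of $\Z/p\Z$, carried by the top cell. Hence the first relation among the standard classes in mod $p$ cohomology is unique up to a scalar. Relations of this kind were studied one prime at a time in \cite{masbaum, KiTh}. A homotopy equivalence has to respect them at all large primes at once, and we show that this makes it linear in suitable coordinates on a maximal torus. That step is in the spirit of Adams and Mahmud \cite{AM}. The integer $k$ is then recovered as a critical value of a polynomial.

Section 2 compares $M$ with the sphere and finds the mod $p$ relation. Section 3 proves the linearity statement. Section 4 deduces Theorems~\ref{thm_main}, \ref{thm_four} and~\ref{thm_homeo}.

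\section{Homotopy groups and the first relation in mod $p$ cohomology}

\subsection{Notation}
Let $T$ be a maximal torus of $G$, of rank $r$, and let $W$ be the Weyl group. It acts irreducibly on $\ft=\pi_1(T)\otimes\C$. Fix a basis $e_1,\dots,e_r$ of $\pi_1(T)$, with dual coordinates $t_1,\dots,t_r\in H^2(BT;\Z)$. Then
\[
H^*(BG;\Q)=\Q[t_1,\dots,t_r]^W=\Q[f_1,\dots,f_r],
\]
where $f_i\in H^{2d_i}(BG;\Z)$ and $2=d_1<d_2\leq\dots\leq d_r=h$. We take $f_1$ to be the generator of $H^4(BG;\Z)$ of the form $f_1(t)=\frac12(t,t)$ with $(\ ,\ )$ positive definite on real vectors. We choose each $f_i$ orthogonal to the decomposable invariants for the inner product that $(\ ,\ )$ induces on polynomials. With this choice, every complex orthogonal transformation of $\ft$ normalizing $W$ preserves the complex span of the $f_i$.

Put $\alpha_i=\langle f_i,\alpha\rangle$. These integers vanish unless $d_i=m$, and they are not all zero. If $m=2$ we choose the sign of $\alpha$ so that $\alpha_1=1$.

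Let $Z_k=Z_k(M)\simeq B\G_k(M)$ be the component of $\map(M,BG)$ containing $k\alpha\circ q$. Evaluation at the base point gives a fibration
\begin{equation}\label{eq_ev}
F_k(M)\longrightarrow Z_k(M)\longrightarrow BG
\end{equation}
with connected fiber. Let $ev:Z_k\times M\to BG$ be the evaluation map, and write $f/a$ for the slant product of $ev^*f$ with a homology class $a$ of $M$.

Fix homogeneous classes $a$, including $pt$ and $[M]$, that form a basis of $H_*(M;\Z)$ modulo torsion. Denote the dual basis by $a^*$, put $u=[M]^*$, and write $\int$ for the coefficient of $u$. For a ring $R$ containing $\frac12$, let $S_R$ be the free graded-commutative $R$-algebra on symbols $x_{i,a}$ of degree $2d_i-|a|$, one for each pair $(i,a)$ for which this degree is positive. There is a homomorphism
\begin{equation}\label{eq_S}
S_R\longrightarrow H^*(Z_k;R),\qquad x_{i,a}\longmapsto f_i/a.
\end{equation}
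We abbreviate $x_{i,pt}$ to $y_i$. If $R$ is $\Q$, or $\F_p$ with $p$ large, then $ev^*f_i$ is the image of
\[
\widehat X_i=\sum_a x_{i,a}\otimes a^*+k\alpha_i\otimes u\in S_R\otimes H^*(M;R).
\]

The space $Z_k$ is nilpotent of finite type, and its localizations are obtained by localizing $BG$ \cite[Chapter II]{HMR}. By Thom's description of maps into Eilenberg--MacLane spaces \cite{thom}, the classes $f_i/a$ define a rational equivalence
\begin{equation}\label{eq_K}
Z_k\longrightarrow K=\prod_{i,a}K(\Z,|x_{i,a}|).
\end{equation}
Thus (\ref{eq_S}) is an isomorphism for $R=\Q$. For $j\geq2$ it identifies $\pi_j(Z_k)\otimes\Q$ with a vector space $V_j$, independent of $k$, whose coordinates are the $x_{i,a}$ of degree $j$.

\subsection{Comparison with the sphere and two lemmas on homotopy groups}
Write $M=M_0\cup_\omega e^{2m}$, where $M_0$ is the $(2m-1)$-skeleton. Adding $k\alpha$ by means of the coaction $M\to M\vee S^{2m}$ gives a homotopy equivalence $F_0(M)\to F_k(M)$. It preserves the classes $f_i/a$ of positive degree, and it commutes with $q^*$ (see the proof of \cite[Lemma 2.3]{so}). We use it to identify all the fibers in (\ref{eq_ev}) with $F=F_0(M)$. By naturality and Lang's theorem \cite{lang}, the connecting map of (\ref{eq_ev}) becomes the composite
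\begin{equation}\label{eq_conn}
G\overset{\partial}{\longrightarrow}\Omega^{2m}_0BG\overset{k}{\longrightarrow}\Omega^{2m}_0BG\overset{q^*}{\longrightarrow}F,
\end{equation}
where $\partial$ does not depend on $k$ and the middle arrow is the power map.

The first lemma is the argument of \cite[Theorem 2.4]{so}, carried out $p$-locally and on homotopy groups.

\begin{lemma}\label{lemma_split}
For all sufficiently large primes $p$ and all $j\geq2$, there is a $p$-local exact sequence
\[
0\longrightarrow\pi_j(Z_k(S^{2m}))\longrightarrow\pi_j(Z_k(M))\longrightarrow[\Sigma^jM_0,BG]\longrightarrow0.
\]
Moreover, $\pi_j(Z_k(M))_{(p)}$ vanishes for $2h<j<2p+1-2m$ and has order at most $p$ for $j=2p+1-2m$.
\end{lemma}

\begin{proof}
Since $M$ is oriented, $\omega$ is zero in reduced homology, and so is the adjoint $S^{2m-1}\to\Omega\Sigma M_0$ of $\Sigma\omega$. The rational Hurewicz map of a loop space is injective, so $\Sigma\omega$ has finite order. Let $p$ be prime to this order.

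The map $q^*:Z_k(S^{2m})\to Z_k(M)$ lies over $BG$, so its homotopy fiber is that of $\Omega^{2m}_0BG\to F$. This is a union of components of $\map^*(\Sigma M_0,BG)$, and its map to $Z_k(S^{2m})$ factors through $(\Sigma\omega)^*$. The latter is $p$-locally zero on homotopy groups, which gives the exact sequence.

For large $p$ we have $G_{(p)}\simeq\prod_iS^{2d_i-1}_{(p)}$ \cite{serre}, with exactly one factor $S^3$. Hence $\pi_j(BG)_{(p)}=0$ for $2h<j\leq2p$, and $\pi_{2p+1}(BG)_{(p)}=\Z/p\Z$. As $M_0$ has dimension less than $2m$, the right-hand term of the sequence vanishes for $2h<j\leq2p+1-2m$. The left-hand term lies in an exact sequence between $\pi_{j+2m}(BG)$ and $\pi_j(BG)$. The last assertion follows.
\end{proof}

The second lemma holds at every prime. Let $v_p$ denote the $p$-adic valuation, with $v_p(0)=\infty$.

\begin{lemma}\label{lemma_torsion}
Suppose that $Z_k(M)\simeq Z_l(M)$ and $v_p(k)<v_p(l)$. After localizing at $p$, the following hold for both $Z=Z_k$ and $Z=Z_l$, and for all $j$:
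\begin{enumerate}
\item the sequence $0\to\pi_j(F)\to\pi_j(Z)\to\pi_j(BG)\to0$ is exact;
\item if $l\neq0$, then $\tors\pi_j(Z)\to\tors\pi_j(BG)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $l=nk$ for an integer $n$. By (\ref{eq_conn}), the looped connecting map $\Omega G\to\Omega F$ for $l$ is the one for $k$ followed by the $n^{\text{th}}$ power map of $\Omega F$. Taking homotopy fibers gives a map $\Omega^2Z_k\to\Omega^2Z_l$, and hence for $j\geq3$ a commutative diagram with exact rows
\[\xymatrix@C=1.7pc{
\pi_{j+1}(BG)\ar[r]^-{\delta}\ar@{=}[d]&\pi_j(F)\ar[r]^-{\iota}\ar[d]^-{n}&\pi_j(Z_k)\ar[r]\ar[d]^-{\psi}&\pi_j(BG)\ar[r]^-{\delta}\ar@{=}[d]&\pi_{j-1}(F)\ar[d]^-{n}\\
\pi_{j+1}(BG)\ar[r]^-{n\delta}&\pi_j(F)\ar[r]^-{\iota'}&\pi_j(Z_l)\ar[r]&\pi_j(BG)\ar[r]^-{n\delta}&\pi_{j-1}(F).
}\]
This construction applies to any integer and any multiple of it, and gives a $p$-local isomorphism of rows when the multiplier is prime to $p$. So we may replace $k$ by $\gcd(k,l)$ and assume that $l=nk$ with $p\mid n$. From now on we localize at $p$ and use only that $\pi_j(Z_k)\cong\pi_j(Z_l)$.

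The image $D$ of $\delta$ in $\pi_j(F)$ is finite, because $Z_k\to BG$ is onto on rational homotopy groups. Let $I$ and $I'$ be the images in $\pi_j(BG)$ of $\tors\pi_j(Z_k)$ and $\tors\pi_j(Z_l)$. Then $I\subset I'$, and
\[
|\tors\pi_j(Z_k)|=\frac{|\tors\pi_j(F)|\cdot|I|}{|D|},\qquad
|\tors\pi_j(Z_l)|=\frac{|\tors\pi_j(F)|\cdot|I'|}{|nD|}.
\]
These numbers are equal, so $I=I'$ and $nD=D$. As $D$ is a finite $p$-group, $D=0$. Since $BG$ is 3-connected, this proves (1).

Now let $n\neq0$, and let $\beta\in\tors\pi_j(BG)$ satisfy $n\beta\in I$. Lift $\beta$ to $\tilde\beta\in\pi_j(Z_k)$. Then $n\tilde\beta=\epsilon+\iota(z)$ for some torsion element $\epsilon$ and some $z\in\pi_j(F)$. The element $\psi(\tilde\beta)-\iota'(z)$ maps to $\beta$, and it is torsion because $n$ times it equals $\psi(\epsilon)$. So $\beta\in I'=I$. Multiplication by $n$ is therefore injective on the finite $p$-group $\tors\pi_j(BG)/I$, which must be zero. This proves (2).
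\end{proof}

\subsection{The first relation}
For large $p$ we have $H^*(BG;\F_p)=\F_p[f_1,\dots,f_r]$, so the Steenrod operation $\St$ satisfies $\St f_1=\Theta_p(f_1,\dots,f_r)$ for a polynomial $\Theta_p$. Restricting to $BT$ gives
\begin{equation}\label{eq_P1}
\Theta_p(f_1(t),\dots,f_r(t))=\sum_{j=1}^rt_j^p\,(e_j,t).
\end{equation}
Define
\[
\widehat\kappa_p=\int\Theta_p(\widehat X_1,\dots,\widehat X_r)\in S_{\F_p}.
\]
It has degree $2p+2-2m$.

\begin{prop}\label{prop_relation}
For all sufficiently large $p$, the kernel of $S_{\F_p}\to H^*(Z_k;\F_p)$ in degree $2p+2-2m$ has dimension at most one and contains $\widehat\kappa_p$.
\end{prop}

\begin{proof}
Put $n=2p+1-2m$. The homotopy groups of $K$ vanish above degree $2h$. In degrees at most $2h$ the rational equivalence (\ref{eq_K}) is a $p$-local isomorphism for large $p$, by finite generation. By Lemma~\ref{lemma_split}, the homotopy fiber of its $p$-localization is $(n-1)$-connected, and its $n^{\text{th}}$ homotopy group has order at most $p$. The kernel of $H^{n+1}(K;\F_p)\to H^{n+1}(Z_k;\F_p)$ is the image of the transgression, so it has dimension at most one. By the K\"unneth theorem $S_{\F_p}$ is a subalgebra of $H^*(K;\F_p)$, and the first assertion follows.

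The image of $\widehat\kappa_p$ is $(\St f_1)/[M]$. For large $p$ the operation $\St$ vanishes on $H^*(M;\F_p)$, so by the Cartan formula this class equals $\St(f_1/[M])$. It is zero because $f_1/[M]$ has degree $4-2m\leq0$.
\end{proof}

\section{Linearity of homotopy equivalences}

\subsection{Coordinates on the maximal torus}
Let $\OO$ be the quotient of $S_\Q$ by the ideal generated by the elements of odd degree. It is the polynomial ring on the $x_{i,a}$ with $|a|$ even. Let $\VV$ be the complex affine space with these coordinates. We write its points as $(y,x)$, where $y=(y_1,\dots,y_r)$ and $x$ collects the remaining coordinates. Let $X_i$ and $\kappa_p$ be obtained from $\widehat X_i$ and $\widehat\kappa_p$ by setting the odd generators equal to zero. Then $X_i$ is a function on $\VV$ with values in the commutative algebra $A=H^{\mathrm{even}}(M;\C)$.

The Jacobian $J(t)=\det(\partial f_i/\partial t_j)$ vanishes exactly on the reflecting hyperplanes of $W$. Let
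\[
U=\{(t,x)\mid t\in\ft,\ J(t)\neq0\}.
\]
Setting $y_i=f_i(t)$ gives a local isomorphism $U\to\VV$ with dense Zariski open image. The group $W$ acts on $U$ through the coordinate $t$. For $J(t)\neq0$, let $b_1(t),\dots,b_r(t)$ be the basis of $\ft$ dual to the differentials $df_1(t),\dots,df_r(t)$.

At each point of $U$ there is a unique element $\tau=t+\tau_1+\dots+\tau_m$ of $\ft\otimes A$, with $\tau_j\in\ft\otimes H^{2j}(M;\C)$, such that
\begin{equation}\label{eq_tau}
f_i(\tau)=X_i\qquad(1\leq i\leq r).
\end{equation}
Indeed, the part of $f_i(\tau)$ in $H^{2j}(M;\C)$ is $df_i(t)(\tau_j)$ plus terms that are at least quadratic in $\tau_1,\dots,\tau_{j-1}$, so one can solve for the $\tau_j$ in turn. This also shows that the coordinates of $\tau$ lie in $\Z[t,x,J^{-1}]$. Define
\[
\xi_k=\int\tau:U\longrightarrow\ft.
\]

\begin{lemma}\label{lemma_xi}
The function $\xi_k$ has the following properties.
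\begin{enumerate}
\item $\xi_k=\xi_0+k\sum_i\alpha_ib_i(t)$.
\item Give $x_{i,a}$ weight $|a|$. For fixed $t$, $\xi_0$ is a polynomial in $x$ that is homogeneous of weight $2m$. Its linear part is $\sum_{d_i>m}x_{i,[M]}\,b_i(t)$.
\item For large $p$ we have $\kappa_p=\sum_jt_j^p\,(e_j,\xi_k)$ in $\F_p[t,x,J^{-1}]$.
\item Under condition (a) or (b) of Theorem~\ref{thm_main}, $\xi_0$ is not identically zero, and the $r$ functions $(e_j,\xi_k)$ are linearly independent over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the recursive solution of (\ref{eq_tau}). For (3), substitute $\tau$ for $t$ in (\ref{eq_P1}). In characteristic $p>m$, the $p^{\text{th}}$ power of the $j^{\text{th}}$ coordinate of $\tau$ is $t_j^p$. Applying $\int$ gives the formula.

Under (a), the linear part of $\xi_0$ is nonzero. Under (b), Poincar\'e duality provides an element $w\in\bigoplus_{0<j<m}H^{2j}(M;\Q)$ with $\int w^2\neq0$. Take $k=0$ and $t$ real. Since $d_r\geq m$, we may choose $x$ so that $X_r=y_r+\varepsilon w$ and $X_i=y_i$ for $i<r$. Then $\tau=t+\varepsilon\,b_r(t)\otimes w+O(\varepsilon^2)$, and
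\[
0=\int f_1(\tau)=(t,\xi_0)+\frac{\varepsilon^2}{2}\,(b_r(t),b_r(t))\int w^2+O(\varepsilon^3).
\]
The vector $b_r(t)$ is real and nonzero, so $\xi_0\neq0$ for small $\varepsilon\neq0$.

In both cases $\xi_0$ is nonconstant in $x$ by (2), so $\xi_k$ is not identically zero by (1). The uniqueness of $\tau$ makes $\xi_k$ equivariant under $W$. Its values therefore span the irreducible representation $\ft$, which proves (4).
\end{proof}

\subsection{The map induced by a homotopy equivalence}
We need a form of the Wronskian criterion for linear independence. Let $R$ be the ring of integers of a number field with some nonzero integer inverted, and let $s=(s_1,\dots,s_n)$ be variables.

\begin{lemma}\label{lemma_series}
Let $g_1,\dots,g_d\in R[[s]]$ be linearly independent over $R$. For all but finitely many maximal ideals $\fp$ of $R$, their reductions modulo $\fp$ are linearly independent over $(R/\fp)[[s_1^p,\dots,s_n^p]]$, where $p$ is the characteristic of $R/\fp$.
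\end{lemma}

\begin{proof}
Order the monomials by total degree and then lexicographically. After a constant linear change, which is defined and invertible at almost all $\fp$, the least monomials of the $g_i$ are distinct and have coefficient 1. For large $p$ their exponent vectors remain distinct modulo $p$. Multiplication by a nonzero series in $s_1^p,\dots,s_n^p$ does not change the exponent vector of the least monomial modulo $p$. So the nonzero terms of a linear combination have distinct least monomials and cannot sum to zero.
\end{proof}

For the rest of this section, $M$ and $N$ are manifolds of dimension $2m$, each satisfying (a) or (b), and
\[
\phi:Z_k(M)\longrightarrow Z_l(N)
\]
is a homotopy equivalence. Objects attached to $(N,l)$ carry a prime. The isomorphism $\phi^*$ in rational cohomology preserves the ideals generated by elements of odd degree. It therefore induces a polynomial isomorphism $\Phi:\VV\to\VV'$ defined over $\Q$.

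\begin{prop}\label{prop_linear}
There are a matrix $C\in GL(\ft)$ with algebraic entries, a nonzero algebraic number $\lambda$ and a nonzero rational number $\gamma$ with the following properties.
\begin{enumerate}
\item The matrix $\gamma^{-1/2}C$ is orthogonal, normalizes $W$ and has finite order.
\item For an invertible matrix $\Gamma$, with $\Gamma_{11}=\gamma$ and $\Gamma_{ij}=0$ unless $d_i=d_j$, we have
\[
f_i\circ C=\sum_j\Gamma_{ij}f_j\qquad\text{and}\qquad\Phi^*y'_i=\sum_j\Gamma_{ij}y_j.
\]
Hence $\Phi$ lifts to an isomorphism $\widetilde\Phi:U\to U'$ covering $t\mapsto Ct$.
\item $\xi'_l\circ\widetilde\Phi=\lambda\gamma^{-1}C\xi_k$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1}: Each class $\phi^*(f_i/a')$ is rationally a polynomial in the classes $f_j/a$. There are finitely many such identities, and the integral cohomology groups are finitely generated. So the identities hold after inverting a single integer, and they can be reduced modulo every large prime $p$. By Proposition~\ref{prop_relation}, $\phi^*\widehat\kappa'_p$ and $\widehat\kappa_p$ are linearly dependent in $S_{\F_p}$. Therefore $\Phi^*\kappa'_p$ and $\kappa_p$ are linearly dependent over $\F_p$.

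\emph{Step 2}: Choose points of $U$ and $U'$ with algebraic coordinates whose images in $\VV$ and $\VV'$ correspond under $\Phi$. Near them, $\Phi$ lifts to a local analytic isomorphism from $U$ to $U'$. We use it to regard $t'$ and $\xi'_l$ as germs of functions on $U$. Let $s$ be the coordinates $(t,x)$, translated so that they vanish at the chosen point.

Choose $R$ as above containing the coordinates of both points, the inverses of the values of $J$ at them, and the coefficients of $\Phi$. Hensel's lemma, applied to the equations $f_i(t')=\Phi^*y'_i$, shows that each $t'_j$ lies in $R[[s]]$. Hence so do
\[
\eta_j=(e_j,\xi_k)\qquad\text{and}\qquad\eta'_j=(e_j,\xi'_l).
\]
By Lemma~\ref{lemma_xi}(4), and because $U$ and $U'$ are connected, each of the families $\eta$ and $\eta'$ is linearly independent over $\C$. So is the family $t'$, which is part of a local coordinate system.

\emph{Step 3}: Adjoin some of the $\eta'_j$ to $\eta$ to obtain a basis $(\eta,\zeta)$ of the span of both families. In column vectors, $\eta'=B\eta+B_1\zeta$, where $B$ and $B_1$ are constant matrices over the fraction field of $R$.

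There are infinitely many maximal ideals $\fp$ of $R$ whose residue field is a prime field $\F_p$. For almost all of them, Lemma~\ref{lemma_series} shows that $\sum_jt_j^p\eta_j$ is nonzero modulo $\fp$. Step 1 and Lemma~\ref{lemma_xi}(3) then give
\[
\sum_j(t'_j)^p\,\eta'_j\equiv\lambda_p\sum_jt_j^p\,\eta_j\pmod{\fp}
\]
for some $\lambda_p\in\F_p$. By Lemma~\ref{lemma_series} we may compare the coefficients of the members of the basis $(\eta,\zeta)$. All constants lie in $\F_p$, so we may then take $p^{\text{th}}$ roots, which gives
\[
B^{\mathsf T}t'\equiv\lambda_pt\qquad\text{and}\qquad B_1^{\mathsf T}t'\equiv0\pmod{\fp}.
\]

These congruences hold for infinitely many $\fp$. The second gives $B_1^{\mathsf T}t'=0$, so $B_1=0$, and $B$ is invertible since $\eta'$ is linearly independent. The first shows that all $2\times2$ minors formed from the coefficients of $B^{\mathsf T}t'$ and $t$ vanish. Hence $B^{\mathsf T}t'=\lambda t$ for a nonzero algebraic number $\lambda$. Putting $C=\lambda(B^{\mathsf T})^{-1}$, we obtain
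\begin{equation}\label{eq_C}
t'=Ct\qquad\text{and}\qquad(Cv,\xi'_l)=\lambda(v,\xi_k)\quad\text{for all }v\in\ft.
\end{equation}

\emph{Step 4}: Both sides of the equation $f_i(Ct)=\Phi^*y'_i$ are polynomials, so it holds on all of $U$. The right side is $W$-invariant, hence so is $f_i\circ C$. In particular $f_1\circ C=\gamma f_1$ with $\gamma\neq0$, and $\gamma$ is rational because $\Phi$ is defined over $\Q$. For $w\in W$ the transformation $CwC^{-1}$ fixes every invariant polynomial, so it lies in $W$. Thus $\gamma^{-1/2}C$ is orthogonal and normalizes $W$. The group of all such transformations is finite, since by Schur's lemma the kernel of its map to $\operatorname{Aut}(W)$ is $\{\pm1\}$. This proves (1), and (2) follows from our choice of the $f_i$. Finally, (\ref{eq_C}) gives (3) near the chosen point, and therefore everywhere.
\end{proof}

The next lemma extracts the integers $k$ and $l$.

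\begin{lemma}\label{lemma_critical}
For every $i$ we have
\begin{equation}\label{eq_kl}
l\alpha_i=\lambda\gamma^{-1}k\sum_j\Gamma_{ij}\alpha_j.
\end{equation}
Moreover, $\xi'_0\circ\widetilde\Phi=\lambda\gamma^{-1}C\xi_0$.
\end{lemma}

\begin{proof}
Both sides of (\ref{eq_kl}) vanish unless $d_i=m$, so assume that $d_i=m$. Fix $t$ with $J(t)\neq0$. Then $\widetilde\Phi$ restricts to an isomorphism from the affine space of all $(t,x)$ to that of all $(Ct,x')$. By Proposition~\ref{prop_linear}, it identifies the two functions
\[
\lambda\gamma^{-1}\sum_j\Gamma_{ij}\,df_j(t)(\xi_k)\qquad\text{and}\qquad df_i(Ct)(\xi'_l).
\]
By Lemma~\ref{lemma_xi}(1) and (2), each of them is a constant plus a weighted homogeneous polynomial of positive weight with no linear term. The constants are the two sides of (\ref{eq_kl}). Such a function has a critical point at the origin, and by Euler's identity its constant term is its only critical value. Critical values are preserved by isomorphisms, so the constants agree.

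Equation (\ref{eq_kl}) says that $l\sum_i\alpha_ib_i(Ct)=\lambda\gamma^{-1}k\,C\sum_i\alpha_ib_i(t)$, as one sees by applying each $df_i(Ct)$. Subtracting this from Proposition~\ref{prop_linear}(3) gives the last assertion.
\end{proof}

\section{Homotopy types of the spaces $B\G_k(M)$}

To prove Theorem~\ref{thm_main} it is enough to show that $v_p(k)=v_p(l)$ for every prime $p$. In the first two subsections we assume that $\phi:Z_k(M)\to Z_l(M)$ is a homotopy equivalence with $v_p(k)<v_p(l)$, and derive a contradiction. Note that $k\neq0$.

\subsection{The case when (a) or (b) holds}
Apply Section 3 with $N=M$, so that $\Phi^*$ is a graded automorphism of $\OO$. By (\ref{eq_kl}) we have $l\neq0$, and
\begin{equation}\label{eq_eigen}
\frac{l\gamma}{k\lambda}\ \text{ is an eigenvalue of }\Gamma.
\end{equation}
Extend $v_p$ to the algebraic numbers, and call a number a \emph{unit} if its valuation is zero.

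\emph{Step 1: $\gamma$ is a unit.} By Lemma~\ref{lemma_torsion}(1), evaluation of $y_1$ has the same $p$-local image on $\pi_4(Z_k)$ as on $\pi_4(Z_l)$, namely $\Z_{(p)}$. Since $\phi^*y_1=\gamma y_1$ modulo decomposables, $\gamma$ is a unit. The eigenvalues of $C$ and of $\Gamma$ are roots of unity multiplied by powers of $\gamma^{1/2}$, so they are units too.

\emph{Step 2: all eigenvalues of $\Phi^*$ on $\OO$ are units.} For even $j$, let $V_j^0\subset V_j$ be the subspace on which the coordinates $y_i$ vanish. It is preserved by $\phi_*$, by Proposition~\ref{prop_linear}(2). An element of $\pi_j(Z_k)_{(p)}$ maps into $V_j^0$ exactly when its image in $\pi_j(BG)_{(p)}$ is torsion. By Lemma~\ref{lemma_torsion}(2), it then differs by a torsion element from an element of $\pi_j(F)_{(p)}$. The same holds for $Z_l$. So the images of $\pi_j(Z_k)_{(p)}$ and $\pi_j(Z_l)_{(p)}$ meet $V_j^0$ in the same $\Z_{(p)}$-lattice, namely the image of $\pi_j(F)_{(p)}$. The map $\phi_*$ is an automorphism of this lattice, so its eigenvalues on $V_j^0$ are units.

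The eigenvalues of $\phi_*$ on $V_j/V_j^0$ are eigenvalues of $\Gamma$. Hence all eigenvalues of $\Phi^*$ on the indecomposables of $\OO$ are units. Those on $\OO$ are products of these.

\emph{Step 3: $\lambda$ is a unit.} For large $n$ the function
\[
E=J(t)^{2n}(\xi_0,\xi_0)
\]
is a $W$-invariant polynomial in $(t,x)$ with rational coefficients, so it belongs to $\OO$. It does not depend on $k$. It is nonzero by Lemma~\ref{lemma_xi}(4), because $\xi_0$ takes real values at real points. The chain rule gives $J(Ct)\det C=J(t)\det\Gamma$. By Lemma~\ref{lemma_critical},
\[
\Phi^*E=\lambda^2\gamma^{-1}\left(\frac{\det\Gamma}{\det C}\right)^{2n}E.
\]
Steps 1 and 2 now show that $\lambda$ is a unit.

By (\ref{eq_eigen}), $l/k$ is a unit. This contradicts $v_p(k)<v_p(l)$ and proves Theorem~\ref{thm_main} under (a) or (b).\qed

\subsection{The case when $M=S^{2h}$}
This is the part of (c) not covered by (a). As in Tsukuda's work on $SU(2)$ \cite{tsukuda}, the contradiction comes from the fact that (\ref{eq_ev}) has no $p$-local section. Localize all spaces at $p$. The homotopy groups of $F=\Omega_0^{2h}BG$ are then finite $p$-groups.

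\emph{Step 1}: The self-map of $S^{2h}_{(p)}$ of degree $l/k$ induces a map $\rho:Z_k\to Z_l$ over $BG$, which is multiplication by $l/k$ on $\pi_*(F)$. Let $\psi=\phi^{-1}\circ\rho$. By Lemma~\ref{lemma_torsion}(1), both $\pi_j(Z_k)$ and $\pi_j(Z_l)$ map isomorphically to $\pi_j(BG)$ modulo torsion. So $\rho_*$, and hence $\psi_*$, is an isomorphism modulo torsion.

The subgroups $\psi_*^n\pi_j(Z_k)$ therefore have index at most $|\tors\pi_j(Z_k)|$. They stabilize to a subgroup $\Pi_j$ satisfying
\begin{equation}\label{eq_Pi}
\Pi_j+\tors\pi_j(Z_k)=\pi_j(Z_k).
\end{equation}
The endomorphism $\psi_*$ of the finitely generated $\Z_{(p)}$-module $\Pi_j$ is onto, hence bijective. Let $L$ be the homotopy limit of the tower
\[
\cdots\overset{\psi}{\longrightarrow}Z_k\overset{\psi}{\longrightarrow}Z_k.
\]
The towers of homotopy groups satisfy the Mittag-Leffler condition. So $L$ is connected, and $L\to Z_k$ identifies $\pi_j(L)$ with $\Pi_j$.

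\emph{Step 2}: We claim that the composite $e:L\to Z_k\to BG$ is a weak equivalence. An element of order $p$ in $\pi_j(F)$ is killed by $\rho_*$, so it does not lie in $\Pi_j$. Thus $\Pi_j\cap\pi_j(F)=0$, and $e_*$ is injective. If $Y$ is the homotopy fiber of $e$, it follows that $\pi_{j-1}(Y)$ is the cokernel of $e_*$ in degree $j$. By (\ref{eq_Pi}) and Lemma~\ref{lemma_torsion}(1), the torsion subgroup of $\pi_j(BG)$ maps onto this cokernel.

Suppose that $\pi_{j-1}(Y)$ is the first nonzero homotopy group of $Y$. Then $j\geq4$, and the Hurewicz map $\pi_{j-2}(\Omega Y)\to H_{j-2}(\Omega Y)$ is an isomorphism. Every element of its domain comes from a torsion element of $\pi_{j-2}(\Omega G)$ under the map $\Omega G\to\Omega Y$. But $H_*(\Omega G)$ is torsion-free by Bott's theorem \cite{bott}, so such elements have zero Hurewicz image. This contradiction proves the claim.

\emph{Step 3}: It follows that $Z_k\to BG_{(p)}$ has a homotopy section. Restrict it to $BT$, take the adjoint, and complete at $p$. This shows that $k\alpha:S^{2h}\to BG^\wedge_p$ factors through the component of $\map(BT,BG^\wedge_p)$ containing the map induced by the inclusion of $T$. That component is weakly equivalent to $BT^\wedge_p$ \cite{notbohm, DW}, whose homotopy vanishes in degree $2h\geq4$. So $k\alpha$ is zero in $\pi_{2h}(BG)\otimes\Z_p$. This is impossible, because $k\neq0$ and $\alpha$ has infinite order. The proof of Theorem~\ref{thm_main} is complete.\qed

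\subsection{The case when $M$ has dimension 4}
From now on $m=2$ and $G\neq SU(2)$, so (a) holds for every manifold. Let $Q_M$ be the intersection form of $M$. We identify $H_2(M;\Q)$ with $H^2(M;\Q)$ by Poincar\'e duality.

\begin{lemma}\label{lemma_form}
Let $\phi:Z_k(M)\to Z_l(N)$ be a homotopy equivalence, and let $\lambda$ and $\gamma$ be as in Proposition~\ref{prop_linear}.
\begin{enumerate}
\item We have $l=\lambda k$ and $\gamma>0$.
\item There is an isomorphism $\theta:H_2(N;\Q)\to H_2(M;\Q)$ such that $Q_M(\theta a,\theta a)=\lambda\gamma\,Q_N(a,a)$ for all $a$.
\item If $\pi_4(G)=0$, then $Q_N$ is isometric over $\Z$ to $Q_M$ or $-Q_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equality $l=\lambda k$ is (\ref{eq_kl}) for $i=1$. The subgroup $SU(2)\subset G$ belonging to a long root carries a generator of $\pi_3(G)$, so the structure group of $P_k$ reduces to it. Since $r\geq2$, this subgroup commutes with a circle in $T$, given by some nonzero $v\in\pi_1(T)$. The homomorphism $S^1\times SU(2)\to G$ yields a map $BS^1\to Z_k(M)$ that pulls $y_1$ back to $f_1(v)w^2$, where $w$ generates $H^2(BS^1;\Z)$. Classes of odd degree vanish on $BS^1$, so the composite
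\[
BS^1\longrightarrow Z_k(M)\overset{\phi}{\longrightarrow}Z_l(N)\longrightarrow BG
\]
pulls $f_1$ back to $\gamma f_1(v)w^2$. Every map $BS^1\to BG$ is homotopic to one induced by a homomorphism \cite{notbohm}. Hence $\gamma f_1(v)=f_1(v')$ for some $v'\in\pi_1(T)$. As $f_1$ is positive definite and $\gamma\neq0$, we get $\gamma>0$.

(2) Fix a real $t$ with $J(t)\neq0$, and write $\tau=t+c+\xi_ku$. Here
\[
c=\sum_i\sum_{|a|=2}x_{i,a}\,b_i(t)\otimes a^*
\]
ranges over all of $\ft\otimes H^2(M;\C)$. Together with the $x_{i,[M]}$, it gives coordinates on the affine space of all $(t,x)$. Let $\langle\ ,\ \rangle$ be the nondegenerate form $(\ ,\ )\otimes Q_M$. The equation $f_1(\tau)=X_1$ says that
\[
x_{1,a}=\langle t\otimes a,c\rangle\quad\text{for }|a|=2,\qquad\text{and}\qquad(t,\xi_k)+\tfrac12\langle c,c\rangle=k.
\]
We extend the notation $x_{1,a}$ linearly in $a$. Proposition~\ref{prop_linear} gives $(Ct,\xi'_l)=\lambda(t,\xi_k)$. Since $l=\lambda k$, it follows that $\widetilde\Phi$ pulls $\langle c',c'\rangle$ back to $\lambda\langle c,c\rangle$.

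So $\widetilde\Phi$ carries the critical set $\{c=0\}$ onto $\{c'=0\}$. Comparing Hessians at a critical point, its derivative induces an isomorphism of normal spaces
\[
\Lambda:\ft\otimes H^2(M;\C)\longrightarrow\ft\otimes H^2(N;\C),\qquad\langle\Lambda c,\Lambda c\rangle=\lambda\langle c,c\rangle.
\]
In particular $b_2(M)=b_2(N)$.

For $a\in H_2(N;\Q)$, the element $\Phi^*x'_{1,a}$ of $\OO$ has degree 2. It is therefore a linear combination of the generators $x_{1,b}$ with $|b|=2$ and $x_{i,[M]}$ with $d_i=3$. It vanishes where $c=0$, so the latter do not occur. Thus $\Phi^*x'_{1,a}=x_{1,\theta a}$ for a rational linear map $\theta$, which is injective and hence an isomorphism. Differentiating this identity gives $\langle Ct\otimes a,\Lambda c\rangle=\langle t\otimes\theta a,c\rangle$ for all $c$, that is,
\[
\Lambda(t\otimes\theta a)=\lambda\,Ct\otimes a.
\]
Pairing each side with itself gives $\lambda(t,t)\,Q_M(\theta a,\theta a)=\lambda^2\gamma(t,t)\,Q_N(a,a)$, which proves (2).

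(3) We have $\pi_2(Z_k(M))\cong\pi_2(F)=[\Sigma^2M,BG]$. If $\pi_4(G)=0$, then $f_1:BG\to K(\Z,4)$ is 6-connected, so this group maps onto $H^4(\Sigma^2M;\Z)=H^2(M;\Z)$. Hence $a\in H_2(M;\Q)$ is an integral class exactly when $x_{1,a}$ takes integer values on $\pi_2(Z_k(M))$. The same holds for $N$, so $\theta$ is an isomorphism of integral lattices. If they are nonzero, then unimodularity and (2) force $\lambda\gamma=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_four}]
By Theorem~\ref{thm_main}, $k=\pm l$. If $l=-k\neq0$, then Lemma~\ref{lemma_form} gives $\lambda=-1$ and shows that $Q_M$ is rationally isometric to $-\gamma Q_M$ with $\gamma>0$. So the signature of $M$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_homeo}]
A homeomorphism $g$ with $g^*P_l\cong P_k$ induces a homeomorphism $Z_l(N)\to Z_k(M)$. Conversely, suppose that $Z_k(M)\simeq Z_l(N)$.

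\emph{Step 1}: Put $n=|\pi_1(M)|$ and $b=b_2(M)$, and let $P^j(n)=S^{j-1}\cup_ne^j$ be the Moore space. So's decomposition \cite[Proposition 2.13 and Theorem 3.6]{so} states that $\G_k(M)$ is homotopy equivalent to the product of $\map^*(P^2(n)\vee P^3(n),G)$ with
\[
\G_k(S^4)\times(\Omega^2G)^b\qquad\text{or}\qquad\G_k(\C\PP^2)\times(\Omega^2G)^{b-1},
\]
according as $Q_M$ is even or odd. The first factor has $n$ components, and $\Omega^2G$ is connected. The group $\pi_4(G)$ is $\Z/2\Z$, generated by the suspended Hopf map on the bottom cell, if $G$ is a symplectic group, and is zero otherwise. So $\G_k(S^4)$ has $|\pi_4(G)|$ components and $\G_k(\C\PP^2)$ is connected. Therefore
\[
|\pi_1(Z_k(M))|=\begin{cases}n\,|\pi_4(G)|&\text{if $Q_M$ is even,}\\ n&\text{if $Q_M$ is odd.}\end{cases}
\]
Since $n$ is odd, it follows that $\pi_1(M)\cong\pi_1(N)$. If $G$ is symplectic, it also follows that $Q_M$ and $Q_N$ have the same parity. For the other groups the parities agree by Lemma~\ref{lemma_form}(3).

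\emph{Step 2}: By Lemma~\ref{lemma_form}(2), the two forms have the same rank, and their signatures agree up to sign. Reversing the orientation of $N$ only relabels the bundle $P_l$ as $P_{-l}$, so we may assume that the signatures are equal.

The intersection form of a smooth 4-manifold is determined by its rank, signature and parity. For indefinite forms this is the classification of unimodular forms, and for definite forms it is Donaldson's diagonalization theorem \cite{donaldson}. By Freedman \cite{freedman} and Hambleton and Kreck \cite{HK}, a closed oriented topological 4-manifold with cyclic fundamental group of odd order is determined up to orientation-preserving homeomorphism by that group, its intersection form and its Kirby--Siebenmann invariant. The last invariant vanishes for smooth manifolds. So there is an orientation-preserving homeomorphism $M\to N$. If the signature is zero, the same argument also gives an orientation-reversing one.

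\emph{Step 3}: We now have $Z_k(M)\simeq Z_l(N)\cong Z_l(M)$. By Theorem~\ref{thm_four}, either $k=l$, or $k=-l$ and the signature is zero. We take $g$ to be the orientation-preserving homeomorphism in the first case and the orientation-reversing one in the second.
\end{proof}

\begin{remark}
Theorem~\ref{thm_main} does not cover manifolds of dimension $2h$, other than the sphere, whose even rational cohomology is that of $S^{2h}$. For these $\xi_0$ vanishes, and the map $\rho$ of Section 4.2 need not exist. In dimension 4 this gap concerns only $G=SU(2)$ with $b_2(M)=0$. We do not know whether the conclusion holds for all such manifolds.
\end{remark}

\end{document}
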